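\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Deformations of wonderful varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14M27, 14D15, 32G05}

\begin{abstract}
We compute $H^1(X,T_X)$ for every wonderful variety $X$ of a complex semisimple group, and we classify the varieties that are not locally rigid. We also prove that the deformations of a wonderful variety are always unobstructed.
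\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a smooth projective variety over $\C$, with tangent sheaf $T_X$. Its small deformations are parametrized by the Kuranishi space, an analytic germ with tangent space $H^1(X,T_X)$. One calls $X$ {\em unobstructed} if this germ is smooth, and {\em locally rigid} if all small deformations of $X$ are isomorphic to $X$.

Suppose that a connected reductive group $G$ has a dense orbit on $X$. When the action is transitive, Bott \cite{Bo57} proved that $T_X$ has no higher cohomology, so $X$ is locally rigid. Toric varieties already behave differently: Ilten \cite{Il11} computed their first order deformations from the fan, and Ilten and Turo \cite{IT20} found obstructed examples.

Both classes consist of {\em regular varieties}. For these, Bien and Brion \cite{BB96} used a vanishing theorem of Knop to express the higher cohomology of $T_X$ through the normal bundles of the boundary divisors, and they deduced that regular Fano varieties are locally rigid. Later work has treated further families: two-orbit varieties of Picard number one \cite{PP10}, certain blow-ups of Grassmannians \cite{FZ21}, and horospherical varieties of Picard number two \cite{PV25}. Fu and Li \cite{FL24} proved that wonderful group compactifications are even rigid under Fano deformations. Without any group action, weak Fano manifolds are unobstructed by a theorem of Sano \cite{Sa14}.

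These results leave the problem open for {\em wonderful varieties}, which need not be weak Fano and need not be rigid. For instance, the Hilbert scheme of two points of $\p^2$ is wonderful and has non-trivial deformations \cite{Hi12}. In rank $1$ the normal bundle of the boundary is covered by Bott's theorem. The cohomology of line bundles is also known on some other classes, such as the varieties of minimal rank \cite{Tc07}. To our knowledge there is no general answer in the literature.

In this article we solve the problem for all wonderful varieties. We determine the $G$-module $H^1(X,T_X)$ from Luna's invariants: it vanishes unless they contain a configuration from a short explicit list. In particular it vanishes whenever the open orbit is affine. We then show that $X$ is unobstructed, although $H^1(X,T_X)$ and $H^2(X,T_X)$ can both be non-zero. The list is therefore exactly the list of the varieties that are not locally rigid.

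The strategy comes from Pezzini's determination of the automorphism groups of wonderful varieties \cite{Pe09}, that is, of $H^0(X,T_X)$. He starts from Brion's criterion \cite{Br07} that a boundary divisor is moved by the connected automorphism group if and only if no color is negative on its spherical root. He then restricts to the closed orbit and to subvarieties of rank $1$ and $2$, and explains the exceptions by the fibrations attached to {\em positive colors}. We carry this method one cohomological degree higher. The additional tool is a computation near a single color, by means of the local cohomology of a total coordinate ring, in the spirit of the toric calculation of \cite{EMS00}.

\section{Invariants of wonderful varieties}
\subsection{Definitions}
Let $G$ be a simply connected semisimple group over $\C$. We choose a Borel subgroup $B=TU$, and write $S$ for the set of simple roots, numbered as in Bourbaki, $\omega_\alpha$ for the fundamental weights, and $(\,,)$ for an invariant scalar product on weights. The simple module of highest weight $\lambda$ is $V(\lambda)$. The shifted action of the Weyl group is written with a dot, so that $s_\alpha\cdot\mu=s_\alpha\mu-\alpha$. For a $B$-module $W$, we denote by $W_\lambda$ the space of $B$-eigenvectors of weight $\lambda$.

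\begin{definition}
A smooth projective $G$-variety $X$ is {\em wonderful} of rank $r$ if it has an open orbit whose complement consists of $r$ smooth prime divisors, with normal crossings and non-empty intersection, and the orbit closures in $X$ are exactly $X$ and the partial intersections of these divisors.
\end{definition}

Let $Z$ be the closed orbit and $z\in Z$ the point fixed by the Borel subgroup opposite to $B$. The $T$-weights of $T_zX/T_zZ$ are the {\em spherical roots}. Their set is $\Sigma$, and $X^\sigma$ is the boundary divisor with normal weight $\sigma\in\Sigma$. The {\em colors} are the prime divisors that are stable under $B$ but not under $G$. A simple root {\em moves} a color if the corresponding minimal parabolic subgroup does not stabilize it, and $S^p$ is the set of simple roots that move no color.

The $B$-eigenvectors in $\C(X)$ are, up to scalars, functions $f_\gamma$ indexed by their weights $\gamma=\sum n_\tau\tau\in\Z\Sigma$. The integers $\langle D,\gamma\rangle$ are defined by
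\[
\mathrm{div}\,f_\gamma=\sum_D\langle D,\gamma\rangle D-\sum_\tau n_\tau X^\tau,
\]
where $D$ runs over the colors. We put $L_\gamma=\cO_X(\sum n_\tau X^\tau)$, and we keep this name for the restrictions of $L_\gamma$ to subvarieties. By Bott's theorem, the cohomology of $L_\gamma$ on $Z$ is $V(w\cdot\gamma)$, placed in degree $\ell(w)$, if some $w\cdot\gamma$ is dominant, and it is zero otherwise.

We use the following facts, for which we refer to \cite{Lu01}, \cite[\S2]{Br07}, \cite[Chapter 1]{BL11} and \cite[\S30]{Ti11}.
\begin{itemize}
\item[(W1)] Each spherical root is a non-negative combination of simple roots, with {\em support} $\supp\sigma\subseteq S$, and is orthogonal to $S^p$. The set $\Sigma$ is a basis of a root system. Hence for distinct $\sigma,\tau\in\Sigma$ the number $2(\sigma,\tau)/(\tau,\tau)$ belongs to $\{0,-1,-2,-3\}$.
\item[(W2)] A root $\alpha\in S\cap\Sigma$ moves two colors, whose functionals have sum $\alpha^\vee$. Let $\A$ be the set of all these colors. A color $D\in\A$ is moved only by elements of $S\cap\Sigma$. For $\tau\in\Sigma$ it satisfies $\langle D,\tau\rangle\leq1$, with equality exactly when $\tau$ is a simple root moving $D$.
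\item[(W3)] Any other $\alpha\in S\setminus S^p$ moves one color. Its functional is $\frac12\alpha^\vee$ if $2\alpha\in\Sigma$, and $\alpha^\vee$ otherwise. Two such roots $\alpha\neq\beta$ move the same color exactly when they are orthogonal and $\alpha+\beta$ or its half is in $\Sigma$.
\item[(W4)] The colors are a basis of $\mathrm{Pic}(X)$. Their non-negative combinations are base point free, and their strictly positive combinations are ample. The restriction of $\cO(D)$ to $Z$ has weight $2\omega_\alpha$ if $D$ is moved by some $\alpha\in\frac12\Sigma$. Otherwise its weight is the sum of the $\omega_\alpha$ such that $\alpha$ moves $D$. By \cite{Br97}, $-K_X=\sum X^\tau+\sum m_DD$ with all $m_D\geq1$, and $m_D=1$ for $D\in\A$.
\item[(W5)] The complement $\Omega$ of the colors is stable under the parabolic subgroup $P\supseteq B$ associated with $S^p$. It is the product of the unipotent radical $R_u(P)$ and an affine space $\C^r$ with coordinates $f_{-\tau}$, $\tau\in\Sigma$.
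\end{itemize}

\begin{lemma}\label{lemma:dominant}
Let $\gamma\in\Z\Sigma$. Suppose that $\gamma$ is dominant, or more generally that $\gamma+\nu$ is dominant for a weight $\nu$ with $(\nu,\tau)\leq0$ for all $\tau\in\Sigma$. Then $\gamma\in\N\Sigma$.
\end{lemma}
\begin{proof}
Write $\gamma=\gamma_+-\gamma_-$, where $\gamma_\pm\in\N\Sigma$ involve disjoint sets of spherical roots. Then $0\leq(\gamma+\nu,\gamma_-)\leq-(\gamma_-,\gamma_-)$ by (W1).
\end{proof}

\subsection{Subvarieties and products}\label{ssect:sub}
For $\Sigma'\subseteq\Sigma$, the intersection $X_{\Sigma'}$ of the $X^\tau$ with $\tau\notin\Sigma'$ is wonderful, with spherical roots $\Sigma'$ and the same set $S^p$. Let $\alpha\in S\cap\Sigma'$. Each of the two colors $D$ of $X$ moved by $\alpha$ contains, with multiplicity one, exactly one of the two colors of $X_{\Sigma'}$ moved by $\alpha$. We call it the {\em trace} of $D$. It lies in no other color of $X$. Thus its coefficient in the class of $L_\gamma|_{X_{\Sigma'}}$ is $\langle D,\gamma\rangle$, for all $\gamma\in\Z\Sigma$.

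Let $G=G_0\times G_1$, with $S=S_0\sqcup S_1$. Suppose that every spherical root has support in $S_0$ or in $S_1$, and that no color in $\A$ is moved by roots of both sets. By (W2), a color in $\A$ moved by one of the two sets then vanishes on the spherical roots supported in the other. By Luna's criterion, recalled in \cite[\S2.2]{Pe09}, $X$ is the product of a wonderful $G_0$-variety and a wonderful $G_1$-variety.

\subsection{Local structure}\label{ssect:local}
Fix a color $D$, and let $\Omega_D$ be the complement in $X$ of all the other colors. Its stabilizer $Q\supseteq P$ is associated with the simple roots that move no color different from $D$. Let $M\supseteq T$ be the Levi subgroup of $Q$. The local structure theorem \cite[\S4]{Ti11} gives a closed $M$-stable subvariety $Y\subseteq\Omega_D$ such that
\[
R_u(Q)\times Y\cong\Omega_D .
\]
We have $\dim Y=r+d$, where $d=\dim Q/P$. Consider the graded $M$-algebra
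\[
R=\bigoplus_{n\in\Z}H^0(Y,\cO(nD)),
\]
and the ideal $I$ generated by its elements of positive degree. The ring $R$ contains the canonical section $s$ of $D$, of degree $1$. It also contains the equations $x_\tau=f_{-\tau}\,s^{\langle D,\tau\rangle}$ of the divisors $X^\tau\cap Y$, of degree $\langle D,\tau\rangle$. Let $a$ be the number of spherical roots on which $D$ is strictly positive.

\begin{proposition}\label{prop:local}
We have $Y=\mathrm{Proj}\,R_{\geq0}$ and $\bigoplus_nH^1(Y,\cO(nD))=H^2_I(R)$. Moreover:
\begin{enumerate}
\item $H^2_I(R)=0$ unless $(d,a)$ is $(0,1)$ or $(1,0)$.
\item We have $d=0$ if and only if $D\in\A$, and then $R$ is the polynomial ring in $s$ and the $x_\tau$.
\item If $(d,a)=(1,0)$, then $D$ is moved by a single simple root $\alpha$, which is orthogonal to $S^p$, and the functional of $D$ is $\alpha^\vee$. The ring $R$ is the polynomial ring in $s$, $s'$ and the $x_\tau$, where $s,s'$ span a simple $M$-module and $s'/s$ has weight $-\alpha$.
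\end{enumerate}
\end{proposition}
\begin{proof}
The sum $F$ of the other colors is base point free and $D+F$ is ample. Hence $\Omega_D$ and $Y$ are projective over affine varieties, and $D$ is ample on them. It follows that $Y=\mathrm{Proj}\,R_{\geq0}$, and that the $\C^*$-bundle over $Y$ defined by $\cO(D)$ is $\mathrm{Spec}\,R$ minus the zero set of $I$. This gives the formula for $H^1$, and $\dim R=r+d+1$.

The eigenvectors of $B\cap M$ in $\C(Y)$ are the restrictions of the $f_\gamma$. Looking at their divisors, we find that $R^{U\cap M}$ is the polynomial ring in $s$ and the $x_\tau$. The weight of $x_\tau$ is a combination of the weights of the colors other than $D$, so it is a character of $M$. Therefore $R$ is generated by the $x_\tau$ and by the simple $M$-module generated by $s$. Since rational singularities pass from $R^{U\cap M}$ to $R$ \cite{Po86}, the ring $R$ is Cohen--Macaulay.

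The quotient $R/I$ is generated by the $r-a$ elements $x_\tau$ of non-positive degree. So $I$ has height at least $d+1+a$, and $H^2_I(R)=0$ when this number is at least $3$. By (W2) and (W3), $d=0$ holds exactly when $D\in\A$, and then $a\geq1$. This proves (1). If $d=0$ the module generated by $s$ is a line, and (2) follows by counting dimensions.

If $d=1$, then $M$ has exactly one simple root $\alpha$ outside $S^p$, and $\alpha$ is orthogonal to $S^p$. If also $a=0$, then $2\alpha\notin\Sigma$. So $s$ generates a module of dimension $2$, and (3) follows in the same way.
\end{proof}

\subsection{Projective fibrations}\label{ssect:fib}
Following \cite{Pe09}, we call a color {\em positive} if it is non-negative on all spherical roots. In this subsection $\delta\in\A$ is a positive color, $A$ is the set of simple roots moving it, and $X'=X_{\Sigma\setminus A}$. For $\tau\in A$, let $E_\tau$ be the second color moved by $\tau$. By (W1) and (W2),
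\begin{equation}\label{eqn:second}
\langle E_\tau,\varepsilon\rangle=\langle\tau^\vee,\varepsilon\rangle-\langle\delta,\varepsilon\rangle\leq0\qquad\text{for all }\varepsilon\in\Sigma\setminus\{\tau\}.
\end{equation}
In particular $E_\tau$ is moved only by $\tau$.

The color $\delta$ defines one of the projective fibrations of \cite{Lu01}, which we now describe for arbitrary $G$. Let $\pi$ be the equivariant morphism with connected fibers and normal image defined by the sum of the other colors. For $D=\delta$, proposition \ref{prop:local} gives $Y=\p^{|A|}\times\C^{r-|A|}$. So on $\Omega_\delta$ the map $\pi$ is a trivial $\p^{|A|}$-bundle, in which $\delta$ and the $X^\tau$ with $\tau\in A$ are the coordinate hyperplanes. The translates of $\Omega_\delta$ cover $X$. Hence $\pi$ is a projective bundle with section $X'$, and we write $\pi\colon X\to X'$. The colors other than $\delta$, and the $X^\tau$ with $\tau\notin A$, are pulled back from $X'$.

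Let $\mathcal H$ be the line bundle that has degree $1$ on the fibers and is trivial on $X'$. For $\tau\in A$ we have $L_\tau=\mathcal H\otimes\pi^*(L_\tau|_{X'})$. The equations of the $X^\tau$ then give an exact sequence on $X'$:
\[
0\to\bigoplus_{\tau\in A}L_{-\tau}\to\pi_*\mathcal H\to\cO_{X'}\to0 .
\]
We denote the components of its class by $e_\tau\in H^1(X',L_{-\tau})^G$.

For any $\sigma\in\Sigma$, let $N_\sigma=L_\sigma|_{X^\sigma}$ be the normal bundle of $X^\sigma$. Since $X$ is rational, $H^k(X,L_\sigma)=H^k(X^\sigma,N_\sigma)$ for $k\geq1$. If $\sigma\in A$, this group is also $H^k(X',\pi_*N_\sigma)$, and we have an exact sequence
\begin{equation}\label{eqn:normal}
0\to\bigoplus_{\tau\in A\setminus\{\sigma\}}L_{\sigma-\tau}\to\pi_*N_\sigma\to L_\sigma\to0
\end{equation}
on $X'$, with class $(e_\tau)_{\tau\neq\sigma}$. Its subsheaf $L_{\sigma-\tau}$ is $\pi_*(N_\sigma(-X^\tau))$.

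\begin{lemma}\label{lemma:fib}
Let $\tau\in A$.
\begin{enumerate}
\item We have $e_\tau\neq0$ and $H^0(X',L_{-\tau})=H^2(X',L_{-\tau})=0$.
\item Suppose that $X'$ is a product according to a decomposition $G=G_0\times G_1$, and that $\tau$ is a root of $G_i$. Then $L_\tau|_{X'}$ is pulled back from the $i$-th factor.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The subvariety $X''=X_{(\Sigma\setminus A)\cup\{\tau\}}$ is the $\p^1$-bundle over $X'$ attached to the extension $\mathcal E$ of $\cO_{X'}$ by $L_{-\tau}$ with class $e_\tau$. If $e_\tau=0$, the extension splits equivariantly, and $X''$ has a $G$-stable section disjoint from $X'$. This is impossible, as $X''$ has only one closed orbit. By (W5), a $B$-eigenvector in $H^0(X',L_{-\tau})$ has weight in $-\tau-\N\Sigma$. No such weight is dominant, so this space is zero.

Let $\delta''$ and $E''$ be the traces of $\delta$ and $E_\tau$ on $X''$. The divisor $\delta''\cap X'$ has weight $\omega_\tau$, so it is the color of $X'$ moved by $\tau$, and its preimage in $X''$ is $E''$. Thus $\mathcal H|_{X''}=\cO(\delta''-E'')$. By (W4), this bundle is the sum of $K_{X''}$, of the boundary of $X''$, and of a divisor $F$ whose coefficients are strictly positive on all colors except $E''$, where the coefficient is $0$. Since $\langle E'',\tau\rangle=1$, the divisor $F+tX^\tau$ is ample on $X''$ for small $t>0$. So $\mathcal H|_{X''}-K_{X''}$ is the sum of an ample $\mathbb Q$-divisor and a normal crossings divisor with coefficients in $[0,1]$. The Kawamata--Viehweg theorem gives $H^2(X',\mathcal E)=H^2(X'',\mathcal H)=0$. As $H^1(X',\cO)=0$, we get $H^2(X',L_{-\tau})=0$.

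(2) Let $\beta$ be a simple root of the other factor. We show that the colors of $X'$ moved by $\beta$ have coefficient zero in $L_\tau|_{X'}$. If there is only one, this follows from $\langle\beta^\vee,\tau\rangle=0$ by comparing weights on $Z$. Otherwise $\beta\in\Sigma\setminus A$, and the coefficients are the values on $\tau$ of the two colors of $X$ moved by $\beta$. These values have sum zero. Neither is strictly positive, because $\beta$ moves neither $\delta$ nor $E_\tau$.
\end{proof}

\section{First order deformations}
\subsection{Main theorem}
Let $\mathcal S_X\subseteq T_X$ be the sheaf of vector fields tangent to the boundary. We have an exact sequence
\begin{equation}\label{eqn:log}
0\to\mathcal S_X\to T_X\to\bigoplus_{\sigma\in\Sigma}N_\sigma\to0 .
\end{equation}
Our starting point is the following result of Knop and of Bien and Brion.

\begin{theorem}[{\cite[Theorem 4.1]{Kn94}, \cite{BB96}}]\label{thm:BB}
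For all $k\geq1$ we have $H^k(X,\mathcal S_X)=0$, and hence $H^k(X,T_X)=\bigoplus_{\sigma\in\Sigma}H^k(X,L_\sigma)$.
\end{theorem}

We say that a pair $(\sigma,\alpha)\in\Sigma\times S$ {\em appears in table \ref{table}} if $\supp\sigma\cup\{\alpha\}$ is a union of connected components of the Dynkin diagram of $G$ and, up to a diagram automorphism, the pair is described by one of the rows.

\begin{table}[ht]
\[
\begin{array}{r|l|l|l|l}
 & \supp\sigma\cup\{\alpha\} & \sigma & \alpha & s_\alpha\cdot\sigma\\ \hline
1 & \mathsf A_2 & 2\alpha_1 & \alpha_2 & 3\omega_1\\
2 & \mathsf A_3 & \alpha_1+\alpha_3 & \alpha_2 & \omega_1+\omega_3\\
3 & \mathsf B_2 & 2\alpha_1 & \alpha_2 & \omega_1+2\omega_2\\
4 & \mathsf B_3 & \alpha_1+\alpha_3 & \alpha_2 & \omega_1\\
5 & \mathsf B_n\ (n\geq2) & \alpha_1+\cdots+\alpha_{n-1} & \alpha_n & \omega_1\\
6 & \mathsf B_n\ (n\geq2) & 2\alpha_2+\cdots+2\alpha_n & \alpha_1 & \text{highest root}\\
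7 & \mathsf C_3 & \alpha_1+\alpha_3 & \alpha_2 & \omega_2\\
8 & \mathsf D_n\ (n\geq4) & 2\alpha_2+\cdots+2\alpha_{n-2}+\alpha_{n-1}+\alpha_n & \alpha_1 & \omega_2\\
9 & \mathsf F_4 & \alpha_1+2\alpha_2+3\alpha_3 & \alpha_4 & \omega_4\\
10 & \mathsf G_2 & 2\alpha_1 & \alpha_2 & \omega_1\\
11 & \mathsf G_2 & \alpha_2 & \alpha_1 & \omega_1\\
12 & \mathsf B_2\times\mathsf A_1 & \alpha_1+\alpha_1' & \alpha_2 & \omega_1+2\omega_1'\\
13 & \mathsf G_2\times\mathsf A_1 & \alpha_2+\alpha_1' & \alpha_1 & \omega_1+2\omega_1'
\end{array}
\]
\caption{}\label{table}
\end{table}

\begin{theorem}\label{thm:main}
Let $X$ be a wonderful $G$-variety and $\sigma\in\Sigma$. The summand $H^1(X,L_\sigma)$ of $H^1(X,T_X)$ is the direct sum of those of the following modules whose condition is satisfied.
\begin{itemize}
\item[(A)] $V(\sigma)^{\oplus(k-2)}$, if $\sigma$ is the simple root of a factor of $G$ of type $\mathsf A_1$, and $\sigma$ moves a positive color which is moved by exactly $k\geq3$ simple roots.
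\item[(B)] $V(s_\alpha\sigma)$, if $\sigma$ and $\alpha$ are the two simple roots, in either order, of a factor of $G$ of type $\mathsf A_2$ or $\mathsf B_2$, and they move a common positive color.
\item[(C)] $V(s_\alpha\cdot\sigma)$, if $(\sigma,\alpha)$ appears in table \ref{table}, exactly one color $D$ satisfies $\langle D,\sigma\rangle<0$, and $\langle D,\tau\rangle\leq0$ for all $\tau\in\Sigma\setminus\{\alpha\}$.
\end{itemize}
\end{theorem}

The theorem is the combination of corollary \ref{corol:weights} with propositions \ref{prop:A}, \ref{prop:B} and \ref{prop:C}. Along the way we also record the information on $H^2$ that is needed in section \ref{sect:obs}. We first note a consequence, which covers all wonderful compactifications of symmetric spaces, whether they are Fano or not.

\begin{corollary}
The variety $X$ is locally rigid in each of the following cases:
\begin{enumerate}
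\item every simple factor of $G$ is of type $\mathsf A_n$ or $\mathsf C_n$ with $n\geq4$, or of type $\mathsf E$;
\item the open orbit of $X$ is affine.
\end{enumerate}
\end{corollary}
\begin{proof}
We show that none of (A), (B), (C) holds. In case (1) this is clear. In case (2), some $B$-eigenvector $f_\gamma$ is regular on the open orbit and vanishes on all colors. Then $\gamma=\sum n_\tau\tau$ is dominant, all $n_\tau$ are non-negative by lemma \ref{lemma:dominant}, and $\langle D,\gamma\rangle>0$ for every color $D$.

Under (A), let $\tau\neq\tau'$ be two roots moving the positive color. By \eqref{eqn:second}, $E_\tau+E_{\tau'}$ is non-positive on $\Sigma$, a contradiction. Under (B) or (C), the root $\alpha$ moves a color $D$ which is non-positive on $\Sigma\setminus\{\alpha\}$ and satisfies $\langle D,\sigma\rangle\leq-2$. So $\langle D,\gamma\rangle>0$ forces $\alpha\in\Sigma$ and $n_\alpha>2n_\sigma$. By (W1) we get $(\gamma,\sigma)\leq(n_\sigma-\frac12n_\alpha)(\sigma,\sigma)<0$, which contradicts dominance.
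\end{proof}

\subsection{Principal parts}
Let $L$ be a line bundle on $X$, let $j\colon\Omega\to X$ be the inclusion, and let $\mathcal P=j_*j^*L/L$ be the sheaf of principal parts along the colors. Let $W$ be either $X$ or one of the open sets $\Omega_D$.

\begin{lemma}\label{lemma:exact}
For every dominant weight $\lambda$, the sequence
\[
0\to H^0(W,L)_\lambda\to H^0(\Omega,L)_\lambda\to H^0(W,\mathcal P)_\lambda\to H^1(W,L)_\lambda\to0
\]
is exact. The restriction $H^0(X,\mathcal P)\to\bigoplus_DH^0(\Omega_D,\mathcal P)$ is injective.
\end{lemma}
\begin{proof}
The sequence is exact before taking eigenvectors, because $\Omega$ is affine. Each of $H^0(W,L)$ and $H^0(\Omega,L)$ is induced to a parabolic subgroup (namely $G$, $Q$ or $P$) from a module over its Levi subgroup $M$. Hence its $U$-cohomology is the $(U\cap M)$-cohomology of an $M$-module. By Kostant's theorem \cite{Ko61}, no dominant weight occurs in this cohomology in positive degree. The same then holds for the quotient $H^0(\Omega,L)/H^0(W,L)$, and the first assertion follows. The second one holds because a rational section with no pole along a divisor is regular.
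\end{proof}

From now on we fix $\sigma\in\Sigma$ and take $L=L_\sigma$. We regard its sections as rational functions.

\begin{lemma}\label{lemma:weights}
Let $\lambda$ be dominant and suppose that $H^1(\Omega_D,L_\sigma)_\lambda\neq0$. Then this space is a line. The color $D$ is moved by a single simple root $\alpha$, which is orthogonal to $S^p$. We have $\langle D,\sigma\rangle\leq-2$, and $D$ is non-positive on $\Sigma\setminus\{\alpha\}$. Moreover, one of the following holds:
\begin{enumerate}
\item $\lambda=s_\alpha\cdot\sigma$ and $\langle D,\sigma\rangle\leq\langle\alpha^\vee,\sigma\rangle\leq-2$;
\item $\lambda=s_\alpha\sigma$, and $\sigma$ and $\alpha$ are adjacent simple roots moving a common color.
\end{enumerate}
If $\alpha\notin\Sigma$, the restriction of this line to $Z\cap\Omega_D$ is non-zero.
\end{lemma}
\begin{proof}
The $B$-eigenvectors in $H^1(\Omega_D,L_\sigma)$ are the $(B\cap M)$-eigenvectors in $H^1(Y,L_\sigma)$. The latter space is the part of degree $\langle D,\sigma\rangle$ of $H^2_I(R)$. Under this identification a Laurent monomial $s^e\prod x_\tau^{e_\tau}$ of that degree stands for $f_\mu$, where $\mu=\sigma-\sum e_\tau\tau$ and $e=\langle D,\mu\rangle$. By proposition \ref{prop:local} there are two cases.

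Suppose that $(d,a)=(1,0)$, so that $I=(s,s')$. The eigenvectors are the classes of
\[
s^{-1}(s')^{e+1}\prod x_\tau^{e_\tau},\qquad e_\tau\geq0,\quad e=\langle\alpha^\vee,\mu\rangle\leq-2,
\]
and such a class has weight $\lambda=\mu-(e+1)\alpha=s_\alpha\cdot\mu$. Since $\alpha^\vee$ is non-positive on $\Sigma$, lemma \ref{lemma:dominant} gives $\mu\in\N\Sigma$. So $\mu$ is $0$ or $\sigma$, and $e\leq-2$ excludes $0$. Thus (1) holds and all $e_\tau$ vanish. The class remains non-zero on $Z\cap Y=\p^1$, which is defined by the vanishing of all $x_\tau$.

Suppose that $(d,a)=(0,1)$. Then $D\in\A$ is moved by a single root $\alpha\in\Sigma$, and $I=(s,x_\alpha)$. The eigenvectors are the monomials with $e<0$, $e_\alpha<0$ and all other exponents non-negative, and their weights are distinct. By lemma \ref{lemma:dominant} we have $\lambda\in\N\Sigma$. Also, $\lambda$ is not a multiple of $\alpha$, because $\langle D,\lambda\rangle=e<0$. Hence $\sigma\neq\alpha$ and $\lambda=\sigma+m\alpha$ with $m\geq1$.

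Put $n=\langle\alpha^\vee,\sigma\rangle\geq-3$, and let $c\leq1$ be the value on $\sigma$ of the second color moved by $\alpha$. Then $\langle D,\sigma\rangle=n-c$. Dominance and the inequality $e<0$ give
\[
-n/2\leq m\leq c-n-1 .
\]
This forces $c\geq0$. If $c=0$, the only solution is $m=-n-1$. If $c=1$, then $\sigma$ is a simple root moving the second color, and $m$ is $-n-1$ or $-n$. These two values of $m$ give (1) and (2).
\end{proof}

\begin{corollary}\label{corol:weights}
Suppose that $V(\lambda)$ occurs in $H^1(X,L_\sigma)$. Then one of the following holds.
\begin{enumerate}
\item We have $\lambda=\sigma$. Every $p\in H^0(X,\mathcal P)_\sigma$ coincides on each $\Omega_D$ with the principal part of $c_Df_\sigma$, for some $c_D\in\C$. The class of $p$ in $H^1(X,L_\sigma)$ is zero if $c_D$ is the same for all colors with $\langle D,\sigma\rangle<0$.
\item There is a unique color $D$ with $H^1(\Omega_D,L_\sigma)_\lambda\neq0$, and $H^1(X,L_\sigma)_\lambda$ maps isomorphically onto this line.
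\end{enumerate}
\end{corollary}
\begin{proof}
The space $H^0(\Omega,L_\sigma)_\lambda$ is $\C f_\lambda$ if $\lambda\in\sigma-\N\Sigma$, and is zero otherwise. By lemma \ref{lemma:dominant}, the first case means $\lambda\in\{0,\sigma\}$. For these two weights, all $H^1(\Omega_D,L_\sigma)_\lambda$ vanish by lemma \ref{lemma:weights}. So, by lemma \ref{lemma:exact}, every $p$ is a multiple of the principal part of $f_\lambda$ on each $\Omega_D$. Since $f_0=1$ has no pole, $\lambda=0$ is excluded and we obtain (1).

For any other weight, lemma \ref{lemma:exact} embeds $H^1(X,L_\sigma)_\lambda$ into $\bigoplus_DH^1(\Omega_D,L_\sigma)_\lambda$. The difference $\lambda-\sigma$ determines the root $\alpha$ of lemma \ref{lemma:weights}. By (W1), $\alpha$ moves at most one color with $\langle D,\sigma\rangle\leq-2$. This gives (2).
\end{proof}

\subsection{Factors of rank 1}
\begin{proposition}\label{prop:A}
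The module $V(\sigma)$ occurs in $H^1(X,L_\sigma)$ if and only if {\rm (A)} holds. In that case its multiplicity is $k-2$, and $H^2(X,L_\sigma)=0$.
\end{proposition}
\begin{proof}
Suppose that $V(\sigma)$ occurs. Then $\sigma$ is dominant. By corollary \ref{corol:weights}, the multiplicity is smaller than the number of colors that are negative on $\sigma$. Let $E$ be such a color, moved by $\beta$. As $\langle\beta^\vee,\sigma\rangle\geq0$, the root $\beta$ moves a second color, which is strictly positive on $\sigma$. So $\sigma$ is a simple root. Being dominant, it is the root of a factor of type $\mathsf A_1$.

Let $D^+$ and $D^-$ be the colors moved by $\sigma$, and let $A^\pm$ be the set of the other simple roots moving $D^\pm$. By (W1), every $\tau\in\Sigma\setminus\{\sigma\}$ is orthogonal to $\sigma$, so $\langle D^+,\tau\rangle=-\langle D^-,\tau\rangle$. The colors negative on $\sigma$ are the second colors $E_\beta$ moved by the roots $\beta\in A^+\cup A^-$, and $\langle E_\beta,\sigma\rangle=-1$.

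We claim that $c_{E_\beta}=c_{E_{\beta'}}$ for all $p\in H^0(X,\mathcal P)_\sigma$, $\beta\in A^+$ and $\beta'\in A^-$. We have
\[
\langle E_\beta,\beta'\rangle=\langle\beta^\vee,\beta'\rangle+1 .
\]
If $\beta$ and $\beta'$ are orthogonal, then $\beta'$ moves $E_\beta$, so $E_\beta=E_{\beta'}$. Otherwise we may assume by symmetry that $\langle\beta^\vee,\beta'\rangle=-1$. Then the trace of $E_\beta$ on $X_{\{\beta,\beta'\}}$ is a positive color, moved only by $\beta$. It defines a $\p^1$-bundle, and $L_\sigma$ has degree $-1$ on the fibers. So $L_\sigma$ has no cohomology on $X_{\{\beta,\beta'\}}$. By lemma \ref{lemma:exact}, the restriction of $p$ to this subvariety is the principal part of a single multiple of $f_\sigma$. Since $f_\sigma$ has poles along the traces of $E_\beta$ and $E_{\beta'}$, the claim follows.

If both $A^+$ and $A^-$ were non-empty, the claim would show that $V(\sigma)$ does not occur. So we may assume $A^-=\emptyset$. Then $D^+$ is positive and is moved by $k=|A^+|+1$ simple roots, and the multiplicity is at most $k-2$. In particular (A) holds.

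Conversely, assume (A), with positive color $\delta=D^+$. Then $A^-=\emptyset$, so the same upper bound is valid. No spherical root other than $\sigma$ has $\sigma$ in its support. With the notation of subsection \ref{ssect:fib}, it follows that $X'=\p^1\times X'_1$. By lemma \ref{lemma:fib} and the K\"unneth formula, on $X'$ we have
\[
H^i(L_\sigma)=0\quad(i>0),\qquad H^0(L_\sigma)=V(\sigma),\qquad H^i(L_{\sigma-\tau})=V(\sigma)\otimes H^i(L_{-\tau})
\]
for $\tau\in A^+$. The sequence \eqref{eqn:normal} now yields
\[
H^1(X,L_\sigma)=V(\sigma)\otimes\Bigl(\bigoplus_{\tau\in A^+}H^1(X',L_{-\tau})\Bigr)\Big/\C\cdot(e_\tau)_\tau .
\]
The $k-1$ classes $e_\tau$ are non-zero invariants, so $V(\sigma)$ occurs at least $k-2$ times. The same sequence and lemma \ref{lemma:fib}(1) give $H^2(X,L_\sigma)=0$.
\end{proof}

\subsection{Supports}
The weights in lemma \ref{lemma:weights} have the form $\lambda=\sigma+m\alpha$ with $m\geq1$. We put $S_0=\supp\sigma\cup\{\alpha\}$. Since $\lambda$ is dominant with support $S_0$, this set is a union of connected components of the Dynkin diagram. We write $G=G_0\times G_1$ accordingly.

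\begin{lemma}\label{lemma:table}
In case {\rm (1)} of lemma \ref{lemma:weights}, the pair $(\sigma,\alpha)$ appears in table \ref{table}. In case {\rm (2)}, $S_0$ is of type $\mathsf A_2$ or $\mathsf B_2$.
\end{lemma}
\begin{proof}
In case (2), $S_0$ is connected of rank $2$. In type $\mathsf G_2$ the root $s_\alpha\sigma$ is not dominant.

For case (1) we use the list of spherical roots \cite{Wa96}, \cite[\S1.1.6]{BL11}. Apart from those with support of type $\mathsf F_4$ or $\mathsf G_2$, they are the following. The last column shows the simple roots of the support that may lie outside $S^p$.
\[
\begin{array}{l|l|l}
\mathsf A_1 & \beta_1,\quad 2\beta_1 & \beta_1\\
\mathsf A_1\times\mathsf A_1 & \beta_1+\beta_1'\quad(*) & \beta_1,\beta_1'\\
\mathsf A_l\ (l\geq2) & \beta_1+\cdots+\beta_l & \beta_1,\beta_l\\
\mathsf B_l\ (l\geq2) & \beta_1+\cdots+\beta_l & \beta_1,\beta_l\\
\mathsf B_l\ (l\geq2) & 2\beta_1+\cdots+2\beta_l & \beta_1\\
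\mathsf B_3 & \beta_1+2\beta_2+3\beta_3\quad(*) & \beta_3\\
\mathsf C_l\ (l\geq3) & \beta_1+2\beta_2+\cdots+2\beta_{l-1}+\beta_l & \beta_1,\beta_2\\
\mathsf D_l\ (l\geq3) & 2\beta_1+\cdots+2\beta_{l-2}+\beta_{l-1}+\beta_l\quad(*) & \beta_1
\end{array}
\]
The halves of the roots marked $(*)$ must be added to the list.

For every spherical root, a simple coroot of the support takes a value at least $-1$ on it. So $\alpha\notin\supp\sigma$. Since $\alpha$ is orthogonal to $S^p$, it is attached only to roots in the last column. Diagrams of type $\mathsf F_4$ or $\mathsf G_2$ cannot be enlarged. The halves, the first root of type $\mathsf B_l$ and the root of type $\mathsf C_l$ never give $\langle\alpha^\vee,\sigma\rangle\leq-2$.

The remaining roots give the table, as follows. The root $\beta_1$ gives rows 5 (for $n=2$) and 11. The root $2\beta_1$ gives rows 1, 3, 6 (for $n=2$) and 10, and also the pair $(2\alpha_2,\alpha_1)$ of $\mathsf G_2$, for which $s_\alpha\cdot\sigma$ is not dominant. The root $\beta_1+\beta_1'$ gives rows 2, 4, 7, 12 and 13. The root of type $\mathsf A_l$, the second root of type $\mathsf B_l$, and the roots of types $\mathsf B_3$ and $\mathsf D_l$ give rows 5, 6, 9 and 8 respectively.
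\end{proof}

\begin{lemma}\label{lemma:support}
Suppose that $(\sigma,\alpha)$ appears in table \ref{table}, or that $\sigma$ and $\alpha$ are the simple roots of a factor of type $\mathsf A_2$ or $\mathsf B_2$. Assume that $\alpha^\vee$ is non-positive on $\Sigma\setminus\{\alpha\}$.
\begin{enumerate}
\item Every $\tau\in\Sigma\setminus\{\sigma,\alpha\}$ is orthogonal to $\sigma$ and $\alpha$. Its support does not meet $S_0$, except possibly for $\tau=\alpha_2+\alpha_3$ in row 5 with $n=3$.
\item Suppose that $\alpha$ moves two colors $D$ and $\delta$, that $D$ is non-positive on $\Sigma\setminus\{\alpha\}$, and that $\langle\delta,\sigma\rangle\geq0$. Then $\delta$ is positive.
\end{enumerate}
\end{lemma}
\begin{proof}
Some weight $\sigma+m\alpha$ with $m\geq1$ is dominant. So $(\sigma,\tau)+m(\alpha,\tau)\geq0$, and both terms are non-positive. Hence they vanish. This also proves (2), because $\langle\delta,\tau\rangle=-\langle D,\tau\rangle\geq0$ for these $\tau$.

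Let $\tau_0$ be the component of $\tau$ in the span of $S_0$. It is orthogonal to $\sigma$, $\alpha$ and $S^p$. If $\sigma=\beta+\beta'$ is a sum of orthogonal simple roots, then $\beta^\vee$ and $\beta'^\vee$ agree on $\tau$ by (W3), so $\tau_0$ is orthogonal to $\beta$ and $\beta'$ as well. By the last column of the list above, these conditions force $\tau_0=0$, except in row 5 with $n\geq3$. There $\tau_0$ is a multiple of
\[
\alpha_2+2\alpha_3+\cdots+(n-2)\alpha_{n-1}+(n-2)\alpha_n .
\]
If $\tau_0\neq0$, the list shows that $\tau=\tau_0$ and $n=3$. Finally $\tau\neq2\alpha_2+2\alpha_3$, since $\alpha_3\notin S^p$.
\end{proof}

\subsection{Factors of rank 2}
\begin{lemma}\label{lemma:rank2}
Let $S_0=\{\sigma,\alpha\}$ be the set of simple roots of a simple factor $G_0$ of $G$. Let $\delta$ be a positive color moved by $\sigma$, with $A$ and $X'$ as in subsection \ref{ssect:fib}. Assume that no element of $\Sigma\setminus A$ has support meeting $S_0$.
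\begin{enumerate}
\item Suppose that $\alpha\in A$ and $G_0$ is not of type $\mathsf G_2$. Then the cohomology of $L_{\sigma-\alpha}$ on $X'$ is $V(s_\alpha\sigma)$, placed in degree $1$, and it injects into $H^1(X,L_\sigma)$.
\item Suppose that $s_\alpha\cdot\sigma$ is dominant. Then $V(s_\alpha\cdot\sigma)$ occurs in $H^1(X,L_\sigma)$ if and only if $A\subseteq S_0$.
\item If $A=S_0$, then $H^2(X,L_\sigma)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $X'=Z_0\times X'_1$, where $Z_0$ is the full flag variety of $G_0$. By lemma \ref{lemma:fib}(2), for $\tau\in A$ the bundle $L_\tau|_{X'}$ comes from $Z_0$ if $\tau\in S_0$, and from $X'_1$ otherwise.

We apply Bott's theorem on $Z_0$. The bundle $L_\sigma$ has no cohomology if $\langle\alpha^\vee,\sigma\rangle=-1$. Otherwise its cohomology is $V(s_\alpha\cdot\sigma)$, in degree $1$. Next, $s_\alpha\cdot(\sigma-\alpha)=s_\alpha\sigma$. This weight is dominant in types $\mathsf A_2$ and $\mathsf B_2$, while $\sigma^\vee$ takes the value $-1$ on it in type $\mathsf G_2$. So the cohomology of $L_{\sigma-\alpha}$ is $V(s_\alpha\sigma)$, in degree $1$, in the first two types, and it is zero in the third. Assertions (1) and (3) now follow from \eqref{eqn:normal}.

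For (2), put $\lambda=s_\alpha\cdot\sigma$. The module $V(\lambda)$ does not occur in the cohomology of $L_{\sigma-\alpha}$. For $\tau\in A\setminus S_0$ we have
\[
H^{i+1}(X',L_{\sigma-\tau})=V(\lambda)\otimes H^i(X'_1,L_{-\tau}),
\]
which vanishes for $i=0$. Hence the $\lambda$-isotypic part of $H^1(X,L_\sigma)$ is the kernel of the connecting map
\[
V(\lambda)\longrightarrow\bigoplus_{\tau\in A\setminus S_0}V(\lambda)\otimes H^1(X'_1,L_{-\tau}).
\]
Up to sign this map is $v\mapsto(v\otimes e_\tau)_\tau$. As every $e_\tau$ is non-zero, it is injective unless the sum is empty.
\end{proof}

\begin{proposition}\label{prop:B}
A weight as in case {\rm (2)} of lemma \ref{lemma:weights} occurs in $H^1(X,L_\sigma)$ only if {\rm (B)} holds. Conversely, if {\rm (B)} holds, then $V(s_\alpha\sigma)$ occurs with multiplicity one.
\end{proposition}
\begin{proof}
In case (2), the factor is of type $\mathsf A_2$ or $\mathsf B_2$ by lemma \ref{lemma:table}, and the common color is positive by lemma \ref{lemma:support}(2). Conversely, under (B), lemma \ref{lemma:support}(1) allows us to apply lemma \ref{lemma:rank2}(1). The multiplicity is one by corollary \ref{corol:weights}.
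\end{proof}

\subsection{The pairs in the table}
\begin{proposition}\label{prop:C}
A weight as in case {\rm (1)} of lemma \ref{lemma:weights} occurs in $H^1(X,L_\sigma)$ only if {\rm (C)} holds. Conversely, if {\rm (C)} holds, then $V(s_\alpha\cdot\sigma)$ occurs with multiplicity one, and $H^2(X,L_\sigma)=0$.
\end{proposition}
\begin{proof}
Put $\lambda=s_\alpha\cdot\sigma$. Under either hypothesis, $(\sigma,\alpha)$ appears in table \ref{table}, and $\alpha$ moves a color $D$ which is non-positive on $\Sigma\setminus\{\alpha\}$ and satisfies $\langle D,\sigma\rangle\leq\langle\alpha^\vee,\sigma\rangle$. We assume only this from now on. Then $2\alpha\notin\Sigma$, and $\alpha^\vee$ is non-positive on $\Sigma\setminus\{\alpha\}$. So lemma \ref{lemma:support} applies.

Call $\sigma$ {\em linked} if it is a simple root and one of its two colors is also moved by a simple root $\beta\notin S_0$. In that case the second color moved by $\beta$ has value $-1$ on $\sigma$, so (C) fails.

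Conversely, let $E\neq D$ be a color with $\langle E,\sigma\rangle<0$, moved by $\beta$. Then $\beta\neq\alpha$, so $\langle\beta^\vee,\sigma\rangle\geq\langle\beta^\vee,\lambda\rangle\geq0$. Hence $\beta$ moves a second color, which is strictly positive on $\sigma$ and is therefore moved by $\sigma$. Moreover $\beta\in\Sigma\setminus\{\sigma,\alpha\}$, so $\beta\notin S_0$ by lemma \ref{lemma:support}. Thus (C) holds if and only if $\sigma$ is not linked.

It remains to prove two statements. If $\sigma$ is linked, then $V(\lambda)$ does not occur in $H^1(X,L_\sigma)$. If $\sigma$ is not linked, then $V(\lambda)$ occurs and $H^2(X,L_\sigma)=0$. The multiplicity is at most one by corollary \ref{corol:weights}. We distinguish three cases.

\smallskip
{\em Case 1: $\alpha\notin\Sigma$.} Suppose that $\sigma$ is linked through $\beta$. By corollary \ref{corol:weights} and the last assertion of lemma \ref{lemma:weights}, $H^1(X,L_\sigma)_\lambda$ injects into $H^1(Z,L_\sigma)$. This map factors through $H^1(X_{\{\sigma,\beta\}},L_\sigma)_\lambda$. On $X_{\{\sigma,\beta\}}$ the trace of the common color is positive, so the latter space is zero by lemma \ref{lemma:rank2}(2).

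Suppose that $\sigma$ is not linked. By lemma \ref{lemma:support} and subsection \ref{ssect:sub}, $X$ is a product according to $G=G_0\times G_1$, and we may assume $G=G_0$. If $\Sigma=\{\sigma\}$, then $X^\sigma=Z$. By Bott's theorem the cohomology of $N_\sigma$ is then $V(\lambda)$, placed in degree $1$.

Otherwise $G$ is of type $\mathsf B_3$ and $\Sigma$ consists of $\sigma=\alpha_1+\alpha_2$ and $\tau=\alpha_2+\alpha_3$. On $X^\sigma$ we have the exact sequence
\[
0\to L_{\sigma-\tau}\to N_\sigma\to L_\sigma|_Z\to0 .
\]
The color of $X^\sigma$ moved by $\alpha_2$ is positive. It defines a smooth equivariant morphism with connected fibers onto the flag variety with $S^p=\{\alpha_2\}$ \cite[\S4.2]{Pe09}. The fibers are unirational, so pull-back preserves the cohomology of line bundles. By (W4), $L_{\sigma-\tau}$ is the pull-back of the homogeneous bundle of weight $\alpha_1-\alpha_3=2\omega_1-2\omega_3$. That bundle has no cohomology, because $s_{\alpha_3}\cdot(\alpha_1-\alpha_3)=\alpha_1$ and $\langle\alpha_2^\vee,\alpha_1\rangle=-1$. So again the cohomology of $N_\sigma$ is $V(\lambda)$, in degree $1$.

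\smallskip
In the two remaining cases $\alpha\in\Sigma$. The second color $\delta$ moved by $\alpha$ is positive by lemma \ref{lemma:support}(2), and we use the notation of subsection \ref{ssect:fib}.

\smallskip
{\em Case 2: $\langle\delta,\sigma\rangle=0$.} Here $L_\sigma$ is pulled back from $X'$, so it has the same cohomology on $X$ and on $X'$. The variety $X'$ falls under case 1. A root $\beta\in A$ moves only $\delta$ and $E_\beta$, and $\sigma$ moves neither of them. So $\sigma$ is linked in $X'$ if and only if it is linked in $X$.

\smallskip
{\em Case 3: $\langle\delta,\sigma\rangle=1$.} Here $S_0=\{\sigma,\alpha\}\subseteq A$. Since $E_\sigma$ is moved only by $\sigma$, the root $\sigma$ is linked if and only if $A\neq S_0$. We conclude by lemma \ref{lemma:rank2}(2) and (3).
\end{proof}

\section{Obstructions}\label{sect:obs}
\subsection{Smoothness of the Kuranishi space}
The group $H^2(X,T_X)$ need not vanish. We avoid it by deforming $X$ together with a suitable collection of orbit closures.

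\begin{theorem}\label{thm:main2}
Every wonderful variety $X$ is unobstructed. It is locally rigid if and only if no spherical root satisfies {\rm (A)}, {\rm (B)} or {\rm (C)}.
\end{theorem}
\begin{proof}
Call a pair $\{\sigma,\alpha\}$ {\em special} if it is as in (B) and the common positive color is also moved by a third simple root. Distinct special pairs are disjoint. Let $\mathcal C$ be the collection consisting of
\begin{itemize}
\item[-] the divisors $X^\tau$ such that $H^1(X,L_\tau)=0$, and
\item[-] the intersections $X^\sigma\cap X^\alpha$ for all special pairs.
\end{itemize}
Let $\mathcal T\subseteq T_X$ be the sheaf of Lie algebras of vector fields tangent to every member of $\mathcal C$. It contains $\mathcal S_X$. In local coordinates adapted to the boundary, \eqref{eqn:log} shows that $\mathcal T/\mathcal S_X=\bigoplus_\sigma N'_\sigma$, where
\[
N'_\sigma=\begin{cases}
0&\text{if }H^1(X,L_\sigma)=0,\\
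N_\sigma(-X^\alpha)&\text{if }\{\sigma,\alpha\}\text{ is a special pair},\\
N_\sigma&\text{otherwise.}
\end{cases}
\]

We claim that, for all $\sigma$, the map $H^1(N'_\sigma)\to H^1(N_\sigma)$ is surjective and $H^2(N'_\sigma)=0$. In the first case there is nothing to prove.

In the second case $\sigma$ is linked, so it satisfies neither (A) nor (C), and $H^1(N_\sigma)=V(s_\alpha\sigma)$. The bundle $N'_\sigma$ is the pull-back of $L_{\sigma-\alpha}$ under the projective bundle $X^\sigma\to X'$. The claim is then lemma \ref{lemma:rank2}(1).

In the third case $\sigma$ satisfies (A), or (C), or (B) with $A=\{\sigma,\alpha\}$. Then $H^2(N_\sigma)=0$ by proposition \ref{prop:A}, proposition \ref{prop:C} or lemma \ref{lemma:rank2}(3), respectively. This proves the claim.

By theorem \ref{thm:BB} and the claim, $H^1(X,\mathcal T)\to H^1(X,T_X)$ is surjective and $H^2(X,\mathcal T)=0$. The groups $H^1(X,\mathcal T)$ and $H^2(X,\mathcal T)$ are the tangent space and an obstruction space for the locally trivial deformations of $(X,\mathcal C)$, that is, those obtained by gluing trivial deformations with exponentials of sections of $\mathcal T$.

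Choose a subspace of $H^1(X,\mathcal T)$ that maps isomorphically onto $H^1(X,T_X)$, and let $h$ be its dimension. The corresponding first order deformation extends to all orders. We obtain a formal deformation of $X$ over $\C[[t_1,\ldots,t_h]]$ with bijective Kodaira--Spencer map. It is induced by a homomorphism from the completed local ring of the Kuranishi space to $\C[[t_1,\ldots,t_h]]$, which is bijective on cotangent spaces. Such a homomorphism is an isomorphism. So the Kuranishi space is smooth of dimension $h$.

If $h=0$, then $X$ is locally rigid. If $h>0$, the Kuranishi family has non-zero Kodaira--Spencer map, so it is not trivial near the origin. By the theorem of Fischer and Grauert \cite{FG65}, there are fibers arbitrarily close to $X$ that are not isomorphic to it. Theorem \ref{thm:main} now gives the last assertion.
\end{proof}

\subsection{Examples}
Each row of table \ref{table} is realized by a wonderful variety of rank $1$, obtained by parabolic induction, and (C) holds for it. Row 1 gives the Hilbert scheme of two points of $\p^2$. We recover the ten-dimensional space $V(3\omega_1)$ of first order deformations, which Hitchin \cite{Hi12} describes in terms of Poisson structures on the plane.

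The other configurations occur in the following series. On the full flag variety of $G$, the homogeneous line bundle of weight $-\alpha$ has one-dimensional $H^1$, for every $\alpha\in S$. Let $\mathcal E$ be an extension of the trivial bundle by the direct sum of these line bundles, such that all components of its class are non-zero. Let $X$ be the bundle of one-dimensional quotients of $\mathcal E$. On a fiber, the orbits of the Borel subgroup fixing it are determined by the vanishing of the coordinates indexed by $S$. Hence $X$ is wonderful with $\Sigma=S$. Its unique color not coming from the base is positive and is moved by all simple roots.

For $G=(\mathsf{SL}_2)^k$ with $k\geq2$, the Kuranishi space of this variety is smooth of dimension $3k(k-2)$. For $G=\mathsf{SL}_3$ its tangent space is the sum of two copies of the adjoint module.

Finally, let $G=\mathsf{Sp}_4\times\mathsf{SL}_2\times\mathsf{SL}_2$, with the first factor numbered as $\mathsf B_2$, and let $\alpha'$ and $\alpha''$ be the roots of the other two factors. Theorem \ref{thm:main} gives
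\[
H^1(X,T_X)=V(\omega_1)\oplus V(2\omega_2)\oplus V(\alpha')^{\oplus2}\oplus V(\alpha'')^{\oplus2},
\]
of dimension $27$. For $\sigma=\alpha_1$, the connecting map in the proof of lemma \ref{lemma:rank2} has cokernel $V(\omega_1)$, so $H^2(X,T_X)\neq0$. Moreover, $-K_X$ has coefficient $-1$ on the color $E_{\alpha'}$, so $X$ is not weak Fano. Thus the smoothness of its Kuranishi space follows neither from a vanishing of $H^2(X,T_X)$ nor from \cite{Sa14}.

\end{document}
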